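\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\GSCk}{\textup{[GSC$_k$]}}

\begin{document}

\title[The binomial law for the nodal count]{A short proof of the binomial law
for the nodal count of a random signing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h$ be a generic real symmetric matrix supported on a connected graph $G$
with first Betti number $\beta$, and let $h'$ be the result of giving a random
sign to each edge. Alon and Goresky proved that if the cycles of $G$ are
vertex-disjoint then, for every $k$, the nodal surplus of the $k$-th
eigenvector of $h'$ has distribution $\mathrm{Bin}(\beta,\frac12)$. We give a
short, self-contained proof whose only tools are the spectral theorem and
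Sylvester's law of inertia. It needs the cycles to be merely edge-disjoint, and
it assumes genericity of the $k$-th eigenvalue alone. The argument builds on a
quadratic form of Colin de Verdi\`ere and on the final counting step of Alon
and Goresky.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

\subsection{}
Let $G$ be a simple connected graph with vertex set $[n]=\{1,\ldots,n\}$, edge
set $E$ and first Betti number $\beta=|E|-n+1$. Adjacency is denoted $r\sim s$.
A real symmetric $n\times n$ matrix $h$ is \emph{strictly supported} on $G$ if
its nonzero off-diagonal entries are exactly the $h_{rs}$ with $r\sim s$. List
its eigenvalues as $\lambda_1(h)\le\cdots\le\lambda_n(h)$. When $\lambda_k(h)$
is simple and its eigenvector $\phi\in\RR^n$ has no zero entry, the \emph{nodal
count} and the \emph{nodal surplus} are
\[
\nu(h,k)=\bigl|\{(rs)\in E:\ \phi_rh_{rs}\phi_s>0\}\bigr|,\qquad
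\sigma(h,k)=\nu(h,k)-(k-1).
\]
The surplus is zero on a tree \cite{Fiedler}, and in general it lies between
$0$ and $\beta$ \cite{Ber08,Ber13}.

Multiplying each pair $h_{rs}=h_{sr}$, for $(rs)\in E$, by a sign produces a
\emph{signing} of $h$. A \emph{random signing} $h'$ is drawn uniformly from
these $2^{|E|}$ matrices. Background on the random variable $\sigma(h',k)$ may
be found in \cite{AG23}.

\subsection{}
The graph $G$ has \emph{disjoint cycles} if no vertex lies on two different
simple cycles. We shall only need $G$ to have \emph{edge-disjoint cycles},
meaning that no edge lies on two different simple cycles. (Such a graph is also
called a cactus.) For $k\in[n]$, the following condition makes $\sigma(h',k)$
well defined.
\begin{itemize}
\item[{\GSCk}] The matrix $h$ is strictly supported on $G$, and for each
signing $h'$ the eigenvalue $\lambda_k(h')$ is simple and its eigenvector has
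no zero entry.
\end{itemize}
The generic spectral condition [GSC] of \cite{AG} asks that \GSCk{} hold for
all $k$. The main theorem of Alon and Goresky
\cite[Theorem 1.3]{AG},\footnote{Numbered references to \cite{AG} follow the
arXiv version of March 2024.} which assumes disjoint cycles and [GSC], is
therefore contained in the following statement.

\begin{thm}\label{thm-main}
Let $G$ be a simple connected graph on $n$ vertices with edge-disjoint cycles.
Let $k\in[n]$, suppose $h$ satisfies \GSCk, and let $h'$ be a random signing of
$h$. Then
\[
\mathbb P\bigl(\sigma(h',k)=m\bigr)=2^{-\beta}\binom{\beta}{m}
\qquad(0\le m\le\beta).
\]
In particular, $\bigl(\sigma(h',k)-\beta/2\bigr)/\sqrt{\beta/4}$ tends in
distribution to a standard Gaussian as $\beta\to\infty$.
\end{thm}

A binomial law for quantum graphs with disjoint cycles had been found earlier
by Alon, Band and Berkolaiko \cite{ABB}.

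\subsection{}
The proof in \cite{AG} places the signings in a torus of complex Hermitian
matrices and studies $\lambda_k$ as a function on that torus. It uses the
theorem of Berkolaiko \cite{Ber13} and Colin de Verdi\`ere \cite{CdV} that the
surplus is a Morse index, a monotonicity lemma obtained from probability
currents and analytic perturbation theory, and the local-global theorem of
Berkolaiko, Canzani, Cox and Marzuola \cite{BCCM}. A further genericity
argument separates the eigenvalues of different signings.

Two later papers point toward simplifications. Alon, Berkolaiko and Goresky
\cite{ABG} show that, for a generic matrix on a graph with disjoint cycles, the
signings are the only critical points at which $\lambda_k$ is simple. They
propose a Morse-theoretic proof, in which the points of multiplicity remain to
be treated. Berkolaiko, Bronski and Goresky \cite{BBG} express the surplus as
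the index of a form on the cycle space, and observe that each disjoint cycle
contributes $0$ or $1$ to it. They offer this as the intuition for the binomial
law. To get the law itself one must still show that these contributions are
independent and unbiased.

\subsection{}
Our proof involves only the signings themselves. The $k$-th eigenvector of $h$
defines a quadratic form $Q$ on $\RR^E$, and edge-disjointness provides an
explicit basis in which $Q$ is diagonal. Counting the negative diagonal entries
gives the nodal surplus (Proposition \ref{prop-surplus}). The main observation
is that the same basis controls the \emph{other} signings. It writes the
quadratic form of each as a combination of squares, equation
\eqref{eqn-squares}, from which a strict comparison of $k$-th eigenvalues can
be read off (Proposition \ref{prop-compare}). This one formula replaces the
monotonicity lemma, the local-global theorem and the extra genericity argument.
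The theorem is deduced from the two propositions in \S\ref{subsec-proof}.

\subsection{Attribution}
The form $Q$, the case $J=\emptyset$ of Lemma \ref{lem-edge}(i), and the idea
of computing the index of $Q$ in two ways are due to Colin de Verdi\`ere
\cite{CdV}, who credits Fiedler \cite{Fiedler} for the inspiration. Proposition
\ref{prop-surplus} is a special case of \cite[Theorem 1.1]{BBG}, which extends
work of Bronski, DeVille and Ferguson \cite{BDF}. The map $D_J$ of
\S\ref{sec-form} is the usual incidence matrix of a signed graph, rescaled by
the eigenvector. Proposition \ref{prop-compare} is a strict version, for
signings, of \cite[Corollary 7.4]{AG}, and the injectivity argument in
\S\ref{subsec-proof} is that of \cite[\S 7.5]{AG}. A similar bijection is
familiar for unique sink orientations of cubes \cite{SW}. The contribution of
this paper is the direct proof of Proposition \ref{prop-compare}. None of the
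results just cited is assumed below.

\section{Recollections on quadratic forms}

\subsection{}\label{subsec-inertia}
Suppose a real symmetric bilinear form is diagonal in each of two bases.
Sylvester's law of inertia states that the two diagonals have the same numbers
of positive, of negative and of zero entries.

\subsection{}\label{subsec-minmax}
Let $M$ be a real symmetric $n\times n$ matrix and let $\lambda\in\RR$. If
$\langle f,(M-\lambda)f\rangle$ is negative definite on a subspace of dimension
at least $k$, then $\lambda_k(M)<\lambda$. If it is positive definite on a
subspace of dimension at least $n-k+1$, then $\lambda_k(M)>\lambda$. Indeed,
the first subspace contains a nonzero combination of the last $n-k+1$
eigenvectors of $M$, and the second contains a nonzero combination of the first
$k$.

\section{Edge-disjoint cycles}\label{sec-cycles}

\subsection{Changing the signs of cycles}\label{subsec-tree}
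From now on $G$, $k$ and $h$ are as in Theorem \ref{thm-main}. Choose a
spanning tree $T$, call the remaining edges $e_1,\ldots,e_\beta$, and let
$\gamma_j$ be the simple cycle that $e_j$ forms with edges of $T$. These cycles
are distinct, so no two have an edge in common. We may therefore orient the
edges of $G$ so that every $\gamma_j$ is a directed cycle.

For $J\subseteq[\beta]$, let $h^J$ be the signing obtained from $h$ by
reversing the sign on the edges $e_j$ with $j\in J$. The $2^\beta$ matrices
$h^J$ are exactly the signings that agree with $h$ on $T$.

\subsection{The resistance of a cycle}\label{subsec-resistance}
Let $\phi$ be the $k$-th eigenvector of $h$. Give each edge the weight
\[
w_{rs}=-\phi_rh_{rs}\phi_s\ne0,
\]
so that exactly $\nu(h,k)$ weights are negative. Thinking of the weights as
conductances, define the \emph{resistance} $\rho_j$ of $\gamma_j$, and the set
of cycles of negative resistance, by
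\[
\rho_j=\sum_{e\in\gamma_j}\frac1{w_e},\qquad
N(h)=\{j\in[\beta]:\ \rho_j<0\}.
\]
Rescaling $\phi$ does not change $N(h)$. Every signing of $h$ again satisfies
\GSCk, so these definitions and the next two propositions apply to it as well.
The propositions are proved in \S\ref{sec-proofs}.

\begin{prop}\label{prop-surplus}
Every $\rho_j$ is nonzero, and $\sigma(h,k)=|N(h)|$.
\end{prop}

\begin{prop}\label{prop-compare}
Let $J\subseteq[\beta]$ be nonempty.
\begin{itemize}
\item[(a)] If $J\subseteq N(h)$ then $\lambda_k(h^J)<\lambda_k(h)$.
\item[(b)] If $J\cap N(h)=\emptyset$ then $\lambda_k(h^J)>\lambda_k(h)$.
\end{itemize}
\end{prop}

\subsection{Proof of Theorem \ref{thm-main}}\label{subsec-proof}
Sort the signings of $h$ into classes according to their entries on $T$. Each
class has $2^\beta$ members. We claim that $N$ is injective on each class.

Suppose instead that $A\ne B$ lie in one class and that $N(A)=N(B)=S$. Then
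$B=A^J$ for some $J\ne\emptyset$, and $A^{J\cap S}=B^{J\setminus S}$. Applying
part (a) of Proposition \ref{prop-compare} to $A$ and part (b) to $B$ gives
\[
\lambda_k(A)\ \ge\ \lambda_k(A^{J\cap S})\ =\ \lambda_k(B^{J\setminus S})
\ \ge\ \lambda_k(B).
\]
At least one of the sets $J\cap S$ and $J\setminus S$ is nonempty, so at least
one inequality is strict, and $\lambda_k(A)>\lambda_k(B)$. Exchanging $A$ and
$B$ gives $\lambda_k(B)>\lambda_k(A)$, a contradiction.

Thus $N$ maps each class bijectively onto the $2^\beta$ subsets of $[\beta]$.
For a random signing $h'$, the set $N(h')$ is therefore a uniformly random
subset of $[\beta]$. Its size is binomial, and equals $\sigma(h',k)$ by
Proposition \ref{prop-surplus}. The Gaussian limit is the de Moivre--Laplace
theorem. \qed

\section{A quadratic form on the edges}\label{sec-form}

\subsection{}
Keep the notation of \S\ref{sec-cycles}, and write $\lambda_i=\lambda_i(h)$. On
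$\RR^E$ consider the symmetric bilinear form
\[
Q(x,y)=\sum_{e\in E}w_e\,x_e\,y_e.
\]
Let $z_j\in\RR^E$ equal $1/w_e$ on each edge $e$ of $\gamma_j$, and zero
elsewhere. Then
\begin{equation}\label{eqn-z}
Q(z_j,y)=\sum_{e\in\gamma_j}y_e,\qquad\text{and in particular}\quad
Q(z_j,z_j)=\rho_j.
\end{equation}
Given $J\subseteq[\beta]$, put $\epsilon_e=-1$ if $e=e_j$ for some $j\in J$,
and $\epsilon_e=1$ otherwise. Define a linear map $D_J:\RR^n\to\RR^E$ by
\[
(D_Jf)_e=\frac{f_s}{\phi_s}-\epsilon_e\frac{f_r}{\phi_r}
\qquad\text{for $e$ oriented from $r$ to $s$.}
\]
Note that $\phi$ and $Q$ belong to $h$ and do not vary with $J$.

\begin{lem}\label{lem-edge}
For all $J\subseteq[\beta]$ and $f,g\in\RR^n$ the following hold.
\begin{itemize}
\item[(i)] $Q(D_Jf,D_Jg)=\langle f,(h^J-\lambda_k)g\rangle$.
\item[(ii)] $Q(z_j,D_Jf)=0$ whenever $j\notin J$.
\item[(iii)] If $J\ne\emptyset$ then $D_J$ is injective.
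\end{itemize}
\end{lem}

\begin{proof}
(i) Both sides are symmetric bilinear forms, so we may take $g=f$. Expanding
the squares gives
\[
Q(D_Jf,D_Jf)=\sum_{r=1}^n\frac{f_r^2}{\phi_r^2}\sum_{s\sim r}w_{rs}
+2\sum_{(rs)\in E}\epsilon_{rs}h_{rs}f_rf_s.
\]
The equation $h\phi=\lambda_k\phi$ yields
$\sum_{s\sim r}w_{rs}=(h_{rr}-\lambda_k)\phi_r^2$, so the right side is
$\langle f,(h^J-\lambda_k)f\rangle$.

(ii) If $j\notin J$ then $\epsilon_e=1$ on all of $\gamma_j$. The sum of
$(D_Jf)_e$ around this directed cycle telescopes to zero. Now use
\eqref{eqn-z}.

(iii) Suppose $D_Jf=0$. Since $\epsilon_e=1$ on the spanning tree, the ratio
$f_r/\phi_r$ is a constant $c$. For $j\in J$ we get $0=(D_Jf)_{e_j}=2c$, so
$f=0$.
\end{proof}

\section{Proofs of Propositions \ref{prop-surplus} and \ref{prop-compare}}
\label{sec-proofs}

\subsection{Proof of Proposition \ref{prop-surplus}}
Choose orthonormal vectors $\psi_1,\ldots,\psi_n$ with
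$h\psi_i=\lambda_i\psi_i$, and consider the $(n-1)+\beta=|E|$ vectors
\begin{equation}\label{eqn-basis}
x_i=D_\emptyset\psi_i\quad(i\ne k),\qquad z_j\quad(j\in[\beta]).
\end{equation}
They are pairwise $Q$-orthogonal. For two of the $x_i$ this is Lemma
\ref{lem-edge}(i), for an $x_i$ and a $z_j$ it is Lemma \ref{lem-edge}(ii), and
two of the $z_j$ have disjoint supports. Lemma \ref{lem-edge}(i) also gives
$Q(x_i,x_i)=\lambda_i-\lambda_k$, which is nonzero because $\lambda_k$ is
simple.

The vectors \eqref{eqn-basis} are linearly independent. Pairing a linear
relation with $x_i$ shows that the coefficient of $x_i$ vanishes, and the $z_j$
are nonzero vectors with disjoint supports. So \eqref{eqn-basis} is a basis of
$\RR^E$ in which $Q$ is diagonal, with entries $\lambda_i-\lambda_k$
($i\ne k$) and $\rho_j$ ($j\in[\beta]$).

In the standard basis $Q$ is diagonal with entries $w_e$, of which none is zero
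and $\nu(h,k)$ are negative. By \S\ref{subsec-inertia}, no $\rho_j$ is zero and
$\nu(h,k)=(k-1)+|N(h)|$. \qed

\subsection{Proof of Proposition \ref{prop-compare}}
Expand $D_Jf$ in the basis \eqref{eqn-basis}. The coefficient of $z_j$ is
$Q(z_j,D_Jf)/\rho_j$, which vanishes for $j\notin J$ by Lemma
\ref{lem-edge}(ii). Hence there are linear functionals $a_i,b_j$ on $\RR^n$
such that
\[
D_Jf=\sum_{i\ne k}a_i(f)\,x_i+\sum_{j\in J}b_j(f)\,z_j,
\]
and Lemma \ref{lem-edge}(i) becomes
\begin{equation}\label{eqn-squares}
\langle f,(h^J-\lambda_k)f\rangle
=\sum_{i\ne k}(\lambda_i-\lambda_k)\,a_i(f)^2+\sum_{j\in J}\rho_j\,b_j(f)^2.
\end{equation}
If $f\ne0$ then, by Lemma \ref{lem-edge}(iii), at least one term on the right
is nonzero.

In case (a), $\rho_j<0$ for all $j\in J$. So \eqref{eqn-squares} is negative
definite on the subspace where $a_i(f)=0$ for all $i>k$, whose dimension is at
least $k$. By \S\ref{subsec-minmax}, $\lambda_k(h^J)<\lambda_k$.

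In case (b), $\rho_j>0$ for all $j\in J$. So \eqref{eqn-squares} is positive
definite on the subspace where $a_i(f)=0$ for all $i<k$, whose dimension is at
least $n-k+1$. By \S\ref{subsec-minmax}, $\lambda_k(h^J)>\lambda_k$. \qed

\end{document}
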